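\documentclass[journal,10pt]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{Mask Elimination for Secure \\ Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the worker bounds of D'Oliveira, Gaggero,
Jaramillo Gil, L\'opez, Mart\'inez-Reyes, and Vaghasiya for linear secure
distributed matrix multiplication with $K$ row blocks, $L$ column blocks,
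and $T$ colluding workers. They showed that the optimal number of workers
for $T=1$ is $KL+K+L$ over $\Fq$ with $q\geq3$ and one more over $\F_2$,
and that $N\geq KL+K+L$ for every $T$. We read the converse for $T=1$ off
a single identity satisfied by the decoder, and we match it with explicit
encodings and decoding formulas. Larger $T$ reduces to $T=1$ by Gaussian
elimination: setting one worker's share to zero removes that worker and
one mask. The proof needs no field extension and no selection of
evaluation points. It also gives the stronger bound $N\geq KL+K+L+2T-2$,
which shows that the known schemes with $KL+K+L+2$ workers for $T=2$ are
optimal.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In secure distributed matrix multiplication (SDMM), a user outsources the
product of two matrices $A$ and $B$ over a finite field $\Fq$ to $N$
workers. The workers compute correctly, but up to $T$ of them may pool
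what they receive, and they must learn nothing about $A$ or $B$. The
question is how small $N$ can be.

Let $K,L,T\geq1$ and write $[j]=\{1,\ldots,j\}$. In the outer-product
partition, $A$ is cut into row blocks $A_1,\ldots,A_K$ of equal size and
$B$ into column blocks $B_1,\ldots,B_L$ of equal size. The blocks of $AB$
are then the $KL$ matrices $A_kB_\ell$.

Our model is that of~\cite{FT}, which follows~\cite{MH}. The user draws
masks $R_1,\ldots,R_T$ shaped like the $A_k$ and $S_1,\ldots,S_T$ shaped
like the $B_\ell$. They are uniform, and independent of one another and
of $(A,B)$. Worker $i\in[N]$ is given the shares
\begin{align*}
X_i&=\sum_{k=1}^K a_k(i)A_k+\sum_{t=1}^T u_t(i)R_t,\\
Y_i&=\sum_{\ell=1}^L b_\ell(i)B_\ell+\sum_{t=1}^T v_t(i)S_t,
\end{align*}
with fixed coefficients in $\Fq$, and answers with $X_iY_i$.

The scheme is \emph{$T$-private} if
$I\bigl(A,B;(X_i,Y_i)_{i\in\tau}\bigr)=0$ for all sets $\tau$ of at most
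$T$ workers and all distributions of $(A,B)$. It is \emph{linearly
decodable} if there are scalars $\lambda^{(k,\ell)}(i)\in\Fq$ such that
\begin{equation}
\label{eq:decoding}
A_kB_\ell=\sum_{i=1}^N\lambda^{(k,\ell)}(i)\,X_iY_i
\end{equation}
for all $k\in[K]$, $\ell\in[L]$, and all values of the inputs and masks.

D'Oliveira et al.~\cite{FT} found the least possible $N$ for $T=1$ over
every finite field, and extended the lower bound $KL+K+L$ to every $T$.
We give a shorter proof of both statements, which also strengthens the
second.

\subsection{Related Work}
\label{sec:related}

SDMM was studied by Chang and Tandon~\cite{CT}, and better worker counts
came from degree tables~\cite{GASP,DT} and their cyclic
analogues~\cite{CAT}. Among integer degree tables, the value $KL+K+L$ was
shown to be optimal for $T=1$ in~\cite{DT}, and the bound
$N\geq KL+(KLT^2)^{1/3}$ was proved in~\cite{BDT}. For linear schemes
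whose masks form MDS codes, Makkonen and Hollanti~\cite{MH} proved
$N\geq KL+\max\{K,L\}+2T-1$.

The closest work is~\cite{FT}, whose proof is the only earlier one we
know for the full linear model. It first characterizes decodability by
independence modulo a nuisance space, and privacy by rank conditions. Its
schemes for $T=1$ come from the basis of reduced monomials and a lemma
that selects evaluation points. Its converse for $T=1$ expands products
of functions modulo the nuisance space. For general $T$, it passes to a
large extension field, finds nowhere-zero mask functions by counting
hyperplanes, and checks that an auxiliary table is still decodable.

We use none of the results of~\cite{FT} in proving our two theorems, but
we keep its ideas for $T=1$. One may rescale the mask coefficients to
$1$. The coefficient spaces of the two sides can then share at most one
direction besides the constants, because multiplication commutes, and
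none over $\F_2$, because $h^2=h$. Sharing one direction saves a worker
when $q\geq3$. What changes is that one identity replaces the nuisance
space and the expansions, explicit formulas replace the existence
argument, and an elimination step replaces the whole argument for general
$T$.

The elimination step is an instance of the substitution method of
algebraic complexity~\cite[Ch.~6]{BCS}. In coding terms it is shortening,
a standard way to trade one party for one unit of privacy in arithmetic
secret sharing~\cite[Ch.~12]{CDN}. Our binary scheme is the one
in~\cite{FT}, a grid construction of the kind used in~\cite{CT}.

\subsection{Summary of Results}
\label{sec:summary}

\begin{itemize}
\item For $T=1$, we give a short, self-contained proof that the optimum
is $KL+K+L$ if $q\geq3$ and $KL+K+L+1$ if $q=2$.

\item For every $T$, we prove $N\geq KL+K+L+2T-2$, with one more worker
needed over $\F_2$. No MDS assumption is made.

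\item For $T=2$, it follows that the projective-line scheme of~\cite{FT}
is optimal. This closes the gap of two workers left there.
\end{itemize}

\section{Main Results}
\label{sec:main}

Throughout, $\varepsilon_q=1$ if $q=2$, and $\varepsilon_q=0$ if
$q\geq3$.

\subsection{Scalar Schemes}

For the lower bounds, we replace each block and each mask by a scalar
variable. We let the two sides have different numbers of masks, so that
the masks can be removed one at a time.

\begin{definition}
\label{def:scalar}
Let $T_A,T_B\geq1$. A \emph{scalar scheme of type $(T_A,T_B)$} with $N$
workers consists of linear forms $x_1,\ldots,x_N$ over $\Fq$ in the
variables $\alpha_1,\ldots,\alpha_K,r_1,\ldots,r_{T_A}$ and linear forms
$y_1,\ldots,y_N$ in the variables
$\beta_1,\ldots,\beta_L,s_1,\ldots,s_{T_B}$, with two properties.
\begin{itemize}
\item[(D)] There are scalars $\lambda^{(k,\ell)}(i)$ such that
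$\alpha_k\beta_\ell=\sum_i\lambda^{(k,\ell)}(i)\,x_iy_i$ for all
$k,\ell$ and all values of the variables.
\item[(P)] A linear combination of at most $T_A$ of the $x_i$ in which no
mask $r_t$ occurs is zero. Likewise, a linear combination of at most
$T_B$ of the $y_i$ in which no mask $s_t$ occurs is zero.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:scalar}
A $T$-private, linearly decodable scheme with $N$ workers gives a scalar
scheme of type $(T,T)$ with $N$ workers.
\end{lemma}

\subsection{Optimal Schemes for $T=1$}

The first theorem is~\cite[Theorem~3]{FT}.

\begin{theorem}
\label{thm:one}
For all $K$, $L$, and $q$, the least number of workers in a $1$-private,
linearly decodable scheme over $\Fq$ is $KL+K+L+\varepsilon_q$.
\end{theorem}

The decoder is a linear map from $\Fq^N$ onto the $K\times L$ matrices,
so $N$ is $KL$ plus the dimension of its kernel. We show in
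Section~\ref{sec:one} that the kernel contains two spaces, of dimensions
$K+1$ and $L+1$, that meet in dimension at most $2-\varepsilon_q$.

\subsection{General Bounds}

Each further mask, on either side, adds one worker to the lower bound.

\begin{theorem}
\label{thm:general}
If a scheme over $\Fq$ is $T$-private and linearly decodable, then
\[
N\geq KL+K+L+2T-2+\varepsilon_q.
\]
\end{theorem}

This contains both bounds $N\geq KL+K+L$ and $N\geq\max\{K,L\}+T$
of~\cite[Theorem~4 and Corollary~2]{FT}. It exceeds the bound
of~\cite{MH} by at least $\min\{K,L\}-1$. We make no claim of tightness
for $T\geq3$.

For $T=2$, the projective-line construction~\cite[Theorem~7]{FT} gives a
$2$-private, linearly decodable scheme with $KL+K+L+2$ workers over every
$\Fq$ with $(KL+K+L)\mid(q-1)$. Theorem~\ref{thm:general} matches it.

\begin{corollary}
\label{cor:two}
Let $T=2$ and $(KL+K+L)\mid(q-1)$. Then the least number of workers over
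$\Fq$ is exactly $KL+K+L+2$.
\end{corollary}

For $T=2$ and $K,L\geq2$, the $\mathsf{CAT}_x$ scheme~\cite{CAT} has the
same worker count, so it too is optimal over the fields where it is
defined.

\section{Examples}
\label{sec:examples}

The two examples below show the construction and the elimination step.
The proofs do not depend on them.

\subsection{Eight Workers over $\F_3$}

Let $K=L=2$ and $T=1$, with masks $R$ and $S$. One worker returns
$Z_0=RS$. Four workers return $Z_{k\ell}=(R+A_k)(S+B_\ell)$. Three more
return $Z'_{k\ell}=(R-A_k)(S-B_\ell)$, for $(k,\ell)\neq(2,2)$. For these
three pairs,
\[
A_kB_\ell=-(Z_0+Z_{k\ell}+Z'_{k\ell}).
\]
The last block is then obtained from
\[
(A_2-A_1)(B_2-B_1)=Z_{22}-Z_{21}-Z_{12}+Z_{11}.
\]

\subsection{From Five Workers to Three}

Let $K=L=1$ and $T=2$, and let $p_1,\ldots,p_5\in\Fq$ be distinct and
nonzero. Shamir sharing~\cite{Shamir} gives the scalar scheme
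\[
x_i=\alpha+p_ir_1+p_i^2r_2,\qquad y_i=\beta+p_is_1+p_i^2s_2.
\]
Solving $x_5=0$ for $r_2$ and substituting turns $x_i$ into
\[
(1-p_i/p_5)\bigl((1+p_i/p_5)\alpha+p_ir_1\bigr).
\]
Worker $5$ now returns zero, and the other four forms still contain
$r_1$. Solving $y_4=0$ for $s_2$ removes worker $4$ in the same way.
Workers $1$, $2$, and $3$ form a scalar scheme of type $(1,1)$.

\section{Decodability and Privacy}
\label{sec:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Put $x_i=\sum_ka_k(i)\alpha_k+\sum_tu_t(i)r_t$ and
$y_i=\sum_\ell b_\ell(i)\beta_\ell+\sum_tv_t(i)s_t$. Property~(D)
is~\eqref{eq:decoding} for blocks and masks that vanish outside their
top-left entry.

If $\sum_{i\in\tau}c_ix_i=\sum_kd_k\alpha_k$ with $|\tau|\leq T$, then
the workers in $\tau$ can compute $\sum_{i\in\tau}c_iX_i=\sum_kd_kA_k$.
For uniform $A$, this reveals information unless every $d_k$ is zero. The
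same holds for the $y_i$, which proves~(P).
\end{proof}

\section{Optimality for $T=1$}
\label{sec:one}

\subsection{Achievability}

\begin{proof}[Achievability in Theorem~\ref{thm:one}]
Write $R=R_1$ and $S=S_1$. Give one worker $(R,S)$ and, for each
$(k,\ell)\in[K]\times[L]$, give one worker $(R+A_k,S+B_\ell)$. These
$KL+1$ workers return $RS$ and
\[
Z_{k\ell}=RS+M_{k\ell}+A_kB_\ell,\qquad M_{k\ell}=A_kS+RB_\ell.
\]
It remains to obtain the cross terms $M_{k\ell}$ as linear combinations
of responses.

If $q=2$, add $K+L$ workers, with shares $(R+A_k,S)$ for $k\in[K]$ and
$(R,S+B_\ell)$ for $\ell\in[L]$. Subtracting $RS$ from their responses
gives every $A_kS$ and every $RB_\ell$.

If $q\geq3$, fix $\theta\in\Fq\setminus\{0,1\}$. Add $K+L-1$ workers,
with shares $(R+\theta A_k,S+\theta B_\ell)$ for the pairs with $k=1$ or
$\ell=1$. Their responses $Z'_{k\ell}$ satisfy
\[
\theta^2Z_{k\ell}-Z'_{k\ell}=(\theta^2-1)RS+(\theta^2-\theta)M_{k\ell}.
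\]
Since $\theta^2\neq\theta$, this gives $M_{k\ell}$ for these pairs. The
others follow from $M_{k\ell}=M_{k1}+M_{1\ell}-M_{11}$.

In both cases there are $KL+K+L+\varepsilon_q$ workers. Each receives
$(R,S)$ shifted by a function of $(A,B)$. This pair is uniform for every
value of $(A,B)$, so the scheme is $1$-private.
\end{proof}

\subsection{Converse}

\begin{lemma}[One mask on each side]
\label{lem:onemask}
A scalar scheme of type $(1,1)$ has at least $KL+K+L+\varepsilon_q$
workers.
\end{lemma}

\begin{proof}
Write $r=r_1$ and $s=s_1$. Workers with $x_i=0$ or $y_i=0$ contribute
nothing to~(D), so we discard them and let $N\geq1$ count the rest.
By~(P), $r$ occurs in every $x_i$ and $s$ in every $y_i$. Rescaling the
forms and the scalars $\lambda^{(k,\ell)}(i)$, we may assume that these
coefficients all equal $1$.

For $\alpha\in\Fq^K$ and $r\in\Fq$, let $x(\alpha,r)\in\Fq^N$ be the
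vector of values of $x_1,\ldots,x_N$, and define $y(\beta,s)$ likewise.
Thus $x(0,1)=y(0,1)=\one$, the all-one vector. Let
$\Phi:\Fq^N\to\Fq^{K\times L}$ be the decoder,
$\Phi(f)_{k\ell}=\sum_i\lambda^{(k,\ell)}(i)f_i$. With vectors multiplied
coordinatewise, (D) reads
\begin{equation}
\label{eq:key}
\Phi\bigl(x(\alpha,r)\,y(\beta,s)\bigr)=\alpha\beta\tr.
\end{equation}

By~\eqref{eq:key}, $\Phi$ is onto. The linear map $x$ is injective, since
$x(\alpha,r)=0$ gives $\alpha\beta\tr=0$ for all $\beta$, hence
$\alpha=0$ and then $r=0$. So is $y$. Their images $\Pcal$ and $\Qcal$
therefore have dimensions $K+1$ and $L+1$. Taking one factor
in~\eqref{eq:key} to be $\one$ shows that both lie in $\ker\Phi$. Hence
\[
N\geq KL+(K+1)+(L+1)-\dim(\Pcal\cap\Qcal).
\]

If $\Pcal\cap\Qcal=\Span\{\one\}$, we are done. Otherwise it contains a
nonconstant vector $h=x(\alpha,r)=y(\beta,s)$, where necessarily
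$\alpha\neq0$ and $\beta\neq0$. Then
\[
\Phi(h^2)=\alpha\beta\tr\neq0=\Phi(h),
\]
so $h^2\neq h$, which forces $q\geq3$. For any
$h'=x(\alpha',r')=y(\beta',s')$ in $\Pcal\cap\Qcal$,
\[
\alpha'\beta\tr=\Phi(h'h)=\Phi(hh')=\alpha(\beta')\tr.
\]
A column $\ell$ with $\beta_\ell\neq0$ shows that $\alpha'=c\alpha$ for
some scalar $c$, so $h'-ch$ is constant. Thus
$\Pcal\cap\Qcal=\Span\{\one,h\}$, and $N\geq KL+K+L$.
\end{proof}

Lemmas~\ref{lem:scalar} and~\ref{lem:onemask} give the converse in
Theorem~\ref{thm:one}, whose proof is now complete.

\section{General Lower Bound}
\label{sec:general}

\begin{lemma}[Eliminating a mask]
\label{lem:elimination}
If $T_A\geq2$, a scalar scheme of type $(T_A,T_B)$ with $N$ workers gives
one of type $(T_A-1,T_B)$ with $N-1$ workers. The same holds with the two
sides exchanged.
\end{lemma}

\begin{proof}
By~(D), some $x_j$ is nonzero, and by~(P) a mask occurs in it. Renumber
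the masks so that it is $r_{T_A}$. Solve $x_j=0$ for $r_{T_A}$ and
substitute the result in every $x_i$. This replaces $x_i$ by
\[
x_i'=x_i-c_ix_j,
\]
where $c_i$ is the scalar that cancels $r_{T_A}$. In particular $x_j'=0$.

Property~(D) holds for all values of $r_{T_A}$, so it survives the
substitution, and worker $j$ can be deleted from it. A linear combination
of at most $T_A-1$ of the $x_i'$ is a linear combination of at most $T_A$
of the $x_i$, and the remaining $y_i$ are unchanged. So~(P) holds for
type $(T_A-1,T_B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Start from the scalar scheme of type $(T,T)$ given by
Lemma~\ref{lem:scalar}, and apply Lemma~\ref{lem:elimination} $T-1$ times
on each side. The result has type $(1,1)$ and $N-2(T-1)$ workers.
Lemma~\ref{lem:onemask} gives $N-2(T-1)\geq KL+K+L+\varepsilon_q$.
\end{proof}

\end{document}
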